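\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BMM}{{\sf BMM}}
\newcommand{\ZFCm}{{\sf ZFC}^-}
\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\T}{{\cal T}}
\newcommand{\U}{{\cal U}}

\begin{document}

\begin{center}
{\Large \bf Strong cardinals from Bounded Martin's Maximum,}

\medskip
{\Large \bf without coding}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a simpler proof of Schindler's theorem that under Bounded Martin's
Maximum every set lies in an inner model with a strong cardinal. There is no
reshaping and no almost disjoint coding. The only forcing to which the axiom is
applied shoots a continuous chain through a projective stationary set.
\end{abstract}

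\section{Introduction.}

By Goldstern and Shelah \cite{gosh}, the Bounded Semi-Proper Forcing Axiom has
less consistency strength than a Mahlo cardinal. Schindler discovered that
Bounded Martin's Maximum ($\BMM$) has much more (\cite{S03}; see also
\cite{S04}, \cite{S06}). The purpose of this note is to reprove his result.

\begin{thm}[Schindler]\label{main}
Assume $\BMM$. Then every set belongs to an inner model with a strong cardinal.
\end{thm}

The proof in \cite{S03} starts from the four-step iteration of \cite{coding}
(a collapse, almost disjoint coding, reshaping, and almost disjoint coding
again), which puts $H_{\omega_2}$ into the core model over a real. A refined
reshaping and a further coding then produce functions on $\omega_1$ which
descend forever modulo clubs.

We keep Schindler's idea of such a descent, and also his choice of a singular
cardinal that no extender of the core model overlaps. All of the coding is
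replaced by one observation. Suppose that $R$ is a model of height $\delta^+$
with largest cardinal $\delta$. If $M$ is a countable elementary submodel and
$\alpha\in M$ lies between $\delta$ and $\delta^+$, then the collapse of $R$
already sees that $\otp(M\cap\alpha)$ is singular. The sets $M\cap\alpha$ give
a projective stationary set, and this yields both the first function and every
step of the descent. The result is Lemma \ref{key}, which mentions no mice. We
apply it twice, once to get sharps and once to get strong cardinals. The second
application needs one comparison, Lemma \ref{bound}. No condensation lemma for
mice is used.

The forcing is that of Feng and Jech \cite{FJ}, and the passage from $M$ to
$M\cap\alpha$ resembles the proof of \cite[Theorem 9]{FMS}. Zoble \cite{Z} has
used bounded forcing axioms to reflect projective stationary sets defined in
terms of mice. The method of Lemma \ref{bound} comes from the work of Steel and
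Welch \cite{SW} on the second uniform indiscernible (see also \cite{CZ}); we
include its proof.

\section{The proof.}

We use $\BMM$ in Bagaria's form \cite{B}: a $\Sigma_1$ statement with
parameters from $H_{\omega_2}$ is true if it holds in the $H_{\omega_2}$ of a
generic extension which preserves stationary subsets of $\omega_1$.

\begin{defn}
A {\em rank function} is a partial function
$r\colon H_{\omega_1}\times H_{\omega_1}\to\omega_2$ whose graph is
$\Sigma_1$ over $H_{\omega_2}$ in the parameter $\omega_1$.

A pair $(B,R)$ is {\em tall} if, for some uncountable cardinal $\delta$, we have
$B\subset\delta$, and $R$ is a transitive model of $\ZFCm$ of height $\delta^+$
whose largest cardinal is $\delta$.

Given a tall pair, let $M$ range over the countable elementary submodels of
$H_{|R|^+}$ which contain it. Write $\bar M$ for the transitive collapse of $M$
and $\bar z$ for the image of $z\in M$. The pair is {\em low for $r$} if for club
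many $M$ the value $r(\bar B,\bar R)$ is defined, and
$$r(\bar B,\bar R)<r(b,P)\quad\mbox{whenever }(b,P)\in{\rm dom}(r),\
b\in\bar M,\mbox{ and }P\not\subset\bar M.$$
\end{defn}

\begin{lemma}\label{key}
Assume $\BMM$. If $r$ is a rank function, then no tall pair is low for $r$.
\end{lemma}

Our premice are those of \cite{outline}, built over a set of ordinals $x$, so
that all critical points lie above $\sup x$. We write $N|\xi$ for $N$ cut off
at $\xi$, without top extender. A cardinal is {\em strong} in $N$ if the
extenders on the $N$-sequence with that critical point have indices cofinal in
the height of $N$. If $N$ is an iterable proper class, such a cardinal is strong
in $N$ in the usual sense. We call $N$ {\em small} (that is, below $x^\P$) if
$N|\eta$ has no strong cardinal whenever $\eta$ is the critical point of an
extender on the $N$-sequence. By a {\em mouse} we mean a small iterable
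premouse. Besides the basic theory of comparison, we need two standard facts.

\begin{itemize}
\item[(A)] A normal tree of limit length on a small premouse has at most one
cofinal branch (such trees are almost linear, cf.\ \cite[\S1]{SW}). Being a
mouse is absolute to inner models and generic extensions, and it passes to
elementary substructures. For countable premice it is $\Pi^1_2$ in the codes,
and hence $\Sigma_1$ in the parameter $\omega_1$.

\item[(B)] There is a proper class mouse $K(x)$ over $x$, uniformly definable
from $x$, such that either $K(x)$ has a strong cardinal, or
$\cf(\tau)\geq|\tau|$ for every successor cardinal $\tau$ of $K(x)$ with
$\tau\geq|\omega+\sup x|^{++}$.
\end{itemize}

\noindent
If every iterable premouse over $x$ is small, then $K(x)$ is the core model over
$x$, and (B) is the weak covering lemma (\cite{MS}, \cite[Theorem 1.1]{JS},
relativized to $x$). Otherwise we let $K(x)$ be the model left behind when the
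top extender of $x^\P$ is iterated out of the universe. This model has a strong
cardinal.

\begin{defn}
A limit cardinal $\delta$ of a premouse $N$ is {\em closed} in $N$ if, for each
$\xi<\delta$, the extenders on the $N$-sequence with critical point $\leq\xi$
have indices bounded below $\delta$.

For a countable premouse $P$, let $h(P)$ be the least $\gamma>\omega_1$ such
that $L_\gamma(P)\models\ZFCm$.
\end{defn}

\begin{lemma}\label{bound}
Suppose that every set has a sharp. Let $P\models\ZFCm$ be a countable mouse,
let $\delta$ be closed in $P$, and let $y$ be a bounded subset of $\omega_1$ with
$P|\delta\in L[y]$. If some subset of $\delta$ is in $P$ but not in $L[y]$, then
$(\omega_1^V)^{+L[y]}<h(P)$.
\end{lemma}

{\sc Proof} of Theorem \ref{main} from Lemmas \ref{key} and \ref{bound}.
We first show that every set of ordinals $X$ has a sharp. If not, take a
singular cardinal $\delta>\sup X$. Jensen's covering lemma gives
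$\delta^{+L[X]}=\delta^+$, so $(X,L_{\delta^+}[X])$ is tall. Put
$r(b,L_\beta[b])=\beta$ for countable limit ordinals $\beta$ and bounded
$b\subset\beta$. If $b\in\bar M$ and $L_\beta[b]\not\subset\bar M$, then $\beta$
exceeds the height of $\bar M$. Hence our pair is low for $r$, contrary to Lemma
\ref{key}.

Every set is coded by a set of ordinals $X$, so it now suffices to show that
$K=K(X)$ has a strong cardinal. Suppose it has none. Then the extenders of $K$
with any given critical point form a set. Closing off in $\omega$ steps, we find
a singular cardinal $\delta>\sup X$ of $V$ which is closed in $K$. By (B),
$\delta^{+K}=\delta^+$. Let $R=K|\delta^+$, and let $B$ be an unbounded subset
of $\delta$ which codes $K|\delta$. Then $(B,R)$ is tall.

Put $r(b,P)=h(P)$ whenever $P\models\ZFCm$ is a countable mouse (over any set of
ordinals), $P$ has a largest cardinal $\varepsilon$, this cardinal is closed in
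$P$, and $b$ is an unbounded subset of $\varepsilon$ which codes
$P|\varepsilon$. By (A), $r$ is a rank function and $r(\bar B,\bar R)$ is defined
for every $M$. We check that $(B,R)$ is low for $r$, which again contradicts
Lemma \ref{key}.

Let $(b,P)\in{\rm dom}(r)$, where $b\in\bar M$ and $P\not\subset\bar M$, and let
$\varepsilon=\sup b$. Every element of $P$ is coded by a subset of $\varepsilon$
in $P$, so some such subset $A$ is not in $\bar M$. Choose a set of ordinals
$y\in\bar M$ with $\sup y\geq\varepsilon$ and $b,\bar R\in L[y]$. By elementarity
$\bar M$ has a version of $y^\#$. This version embeds into a true sharp, so it is
the true $y^\#$. Thus $\bar M$ contains every subset of $\varepsilon$ in $L[y]$,
and therefore $A\notin L[y]$. Now
$$h(\bar R)<(\omega_1^V)^{+L[y]}<h(P),$$
by a L\"owenheim--Skolem argument in $L[y]$ and by Lemma \ref{bound},
respectively. \hfill$\square$ (Theorem \ref{main})

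\bigskip
{\sc Proof} of Lemma \ref{key}.
Suppose that $(B,R)$ is tall and low for $r$. Let $\delta$ be the largest
cardinal of $R$, and let $\kappa=\delta^+$. Every limit ordinal between $\delta$
and $\kappa$ has cofinality at most $\delta$ in $R$. So there are $\mu\leq\delta$
and a stationary set $E\subset\kappa\setminus(\delta+1)$ such that
$\cf(\alpha)=\omega$ and $\cf^R(\alpha)=\mu$ for all $\alpha\in E$. In
particular, $\cf(\mu)=\omega$.

Let $\infty$ be a symbol counted as larger than all ordinals. Call
$f\colon\omega_1\to\omega_2\cup\{\infty\}$ {\em large} if
$$r(\bar B,\bar R)<f(M\cap\omega_1)\quad\mbox{for club many }M.$$
The constant function $\infty$ is large. The relation ``$g(\nu)<f(\nu)$ on a
club,'' written $g<^*f$, is well-founded, so we may fix a large $f$ which is
$<^*$-minimal among the large functions. Note that $f\in H_{\omega_2}$. We shall
find a large $g<^*f$.

For sets of ordinals $D$ and $N$, let
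$D^N=\{\otp(N\cap\xi):\xi\in D\cap N\}$. Call a countable set of ordinals $N$
{\em good for} $(D,m)$ if $N\cap\omega_1$ is an ordinal and there is a $P$ such
that

\medskip
\noindent$\bullet\ \ $ $r(D^N,P)$ is defined and is less than
$f(N\cap\omega_1)$, and

\noindent$\bullet\ \ $ $P$ contains an increasing cofinal map from
$\otp(N\cap m)$ to $\otp(N)$.

\medskip
\noindent
This is a $\Sigma_1$ condition in the parameters $f$ and $\omega_1$. Let $Z$ be
the set of all countable $N\subset\kappa$ which are good for $(B,\mu)$.

\bigskip
{\bf Claim 1.} $Z$ is projective stationary. That is, for every stationary
$S\subset\omega_1$, the set $\{N\in Z:N\cap\omega_1\in S\}$ is stationary in
$[\kappa]^\omega$.

\bigskip
{\sc Proof.} Given $F\colon\kappa^{<\omega}\to\kappa$, pick $\alpha\in E$ closed
under $F$. Then pick $M$ containing $F$, $\alpha$ and $\mu$ such that
$M\cap\omega_1\in S$ and $r(\bar B,\bar R)<f(M\cap\omega_1)$. The set
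$N=M\cap\alpha$ is closed under $F$, and $N\cap\omega_1=M\cap\omega_1$. We have
$B^N=\bar B$, $\otp(N\cap\mu)=\bar\mu$ and $\otp(N)=\bar\alpha$. By elementarity
$\cf^{\bar R}(\bar\alpha)=\bar\mu$. So $P=\bar R$ shows that $N\in Z$.
\hfill$\square$ (Claim 1)

\bigskip
{\bf Claim 2.} There are ordinals $m<k<\omega_2$ with $\cf(m)=\omega$, a set
$D\subset k$, and a continuous increasing chain $(N_\nu:\nu<\omega_1)$ with union
$k$, such that each $N_\nu$ is countable, bounded in $k$, and good for $(D,m)$.

\bigskip
{\sc Proof.} Force with the continuous increasing chains of members of $Z$ of
countable successor length, ordered by end-extension. We recall from \cite{FJ}
why this preserves stationary sets. Let $S\subset\omega_1$ be stationary, and let
$p$ force that $\dot C$ is club in $\omega_1$. By Claim 1 there is a countable
elementary submodel $H$ of a large $H_\chi$, containing the relevant objects,
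with $H\cap\kappa\in Z$ and $H\cap\omega_1\in S$. An $H$-generic descending
sequence of conditions below $p$ determines a chain with union $H\cap\kappa$.
Putting $H\cap\kappa$ on top gives a lower bound, which forces
$H\cap\omega_1\in\dot C$. The same argument shows that no $\omega$-sequences of
ordinals are added.

The generic chain covers $\kappa$, so it has length $\omega_1$. Hence the
statement of the claim holds in the extension, with $(m,k,D)=(\mu,\kappa,B)$. It
is $\Sigma_1$ in $f$ and $\omega_1$, so by $\BMM$ it holds in $V$.
\hfill$\square$ (Claim 2)

\bigskip
Fix such objects. Every countable subset of $k$ is contained in some $N_\nu$, so
$\cf(k)=\omega_1$. Choose $P_\nu$ witnessing that $N_\nu$ is good, and set
$$g(\nu)=r(D^{N_\nu},P_\nu).$$
Since $N_\nu\cap\omega_1=\nu$ on a club, we have $g<^*f$. The next claim
therefore contradicts the choice of $f$.

\bigskip
{\bf Claim 3.} $g$ is large.

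\bigskip
{\sc Proof.} Let $M$ belong to the club given by lowness and contain $m$, $k$,
$D$ and the chain. Put $\nu=M\cap\omega_1$. Then $M\cap k=N_\nu$, so
$D^{N_\nu}=\bar D\in\bar M$, and $P_\nu$ contains an increasing cofinal map from
$\bar m$ to $\bar k$. There is no such map in $\bar M$, because there $\bar m$
has countable cofinality and $\bar k$ does not. Thus $P_\nu\not\subset\bar M$,
and lowness gives $r(\bar B,\bar R)<g(\nu)$. \hfill$\square$ (Claim 3)

\hfill$\square$ (Lemma \ref{key})

\bigskip
{\sc Proof} of Lemma \ref{bound}.
Let $P$ be a mouse over $x$, and let $W=K(x)^{L[y]}$. By (A), $W$ is iterable in
$V$. Coiterate $P$ with $W$. Call the padded trees $\T$ and $\U$, and call their
models $P_i$ and $W_i$. By (A) again, the coiteration is definable in $L[y,P]$.

\bigskip
{\bf Claim 4.} The coiteration does not terminate.

\bigskip
{\sc Proof.} Suppose it ends at stage $\zeta$. As $W$ is a proper class, the main
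branch of $\T$ does not drop and gives a map
$\pi\colon P\to P_\zeta\trianglelefteq W_\zeta$. Let $\eta=\sup\pi[\delta]$.
Since $\delta$ is closed in $P$, the tree $\T$ splits at some stage $s\leq\zeta$
into a tree based on $P|\delta$, followed by a possibly trivial tree with all
critical points $\geq\eta$. Up to stage $s$ we are just coiterating $P|\delta$
with $W$, and this can be done in $L[y]$. So $W_s\subset L[y]$ and
$\pi\upharpoonright\delta\in L[y]$. From stage $s$ on all indices exceed $\eta$,
so every subset of $\eta$ in $W_\zeta$ is in $W_s$. For each $A\subset\delta$ in
$P$ it follows that
$$A=\{\xi<\delta:\pi(\xi)\in\pi(A)\cap\eta\}\in L[y],$$
contrary to our hypothesis. \hfill$\square$ (Claim 4)

\bigskip
Let $\lambda=\omega_1^V$ and $\lambda'=\omega_2^V$. These are Silver
indiscernibles for $L[y,P]$, so there is an elementary
$e\colon L[y,P]\to L[y,P]$ with critical point $\lambda$ and
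$e(\lambda)=\lambda'$. It fixes $y$ and $P$, and hence the coiteration. In each
tree the branch to $\lambda'$ therefore extends the branch to $\lambda$. Between
$\lambda$ and $\lambda'$ it does not drop, and all its critical points are
$\geq\lambda$. (If it is trivial on a tail below $\lambda$, then by elementarity
it stays trivial up to $\lambda'$.)

For $i<\lambda$ the model $P_i$ is countable. So the indices used before stage
$\lambda$ are countable and cofinal in $\lambda$, and
$P_\lambda|\lambda=W_\lambda|\lambda$. Each $z\in P_\lambda$ is of the form
$\pi^\T_{i\lambda}(u)$ with $i<\lambda$ and $e(u)=u$, whence
$$e(z)=\pi^\T_{i\lambda'}(u)=\pi^\T_{\lambda\lambda'}(z).\leqno(*)$$
Since $P_{\lambda'}=e(P_\lambda)\neq P_\lambda$, it follows that
$\lambda\in P_\lambda$ and that $\lambda$ is the critical point of
$\pi^\T_{\lambda\lambda'}$.

\bigskip
{\bf Claim 5.} The branch $[0,\lambda]_\U$ does not drop, and
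$j=\pi^\U_{0\lambda}$ fixes $\lambda$.

\bigskip
{\sc Proof.} The extenders on this branch are countable, and $\lambda$ is
inaccessible in $W$. So for $i<\lambda$ on the branch, either there has been a
drop and $W_i$ is countable, or $\pi^\U_{0i}(\lambda)=\lambda$. If the claim
fails, then $\lambda=\pi^\U_{i\lambda}(\xi)$ for some $i,\xi<\lambda$. (After a
drop, argue as we just did for $\T$.) Every subset of $\lambda$ in $W_\lambda$ is
then the image of a bounded subset of $\lambda$. As in $(*)$, the map
$\pi^\U_{\lambda\lambda'}$ agrees with $e$ on these sets. Thus the first
extenders used after $\lambda$ on the two branches are compatible. As in the
proof of the comparison lemma, this is impossible. \hfill$\square$ (Claim 5)

\bigskip
Let $\tau=\lambda^{+W}$. The models $P_{\lambda'}$ and $W_{\lambda'}$ agree below
$\lambda'$, and neither branch changes the power set of $\lambda$ between
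$\lambda$ and $\lambda'$. Hence
$$j(\tau)=\lambda^{+W_\lambda}=\lambda^{+P_\lambda},$$
where the last term is the height of $P_\lambda$ if $\lambda$ is its largest
cardinal.

\bigskip
{\bf Claim 6.} $\tau=\lambda^{+L[y]}$.

\bigskip
{\sc Proof.} The ordinal $\lambda$ is the critical point of an extender used in
$\T$. By smallness, $P_\lambda|\lambda=j(W|\lambda)$ has no strong cardinal. As
$W|\lambda\prec W$ by indiscernibility, $W$ has none either. If
$\tau<\lambda^{+L[y]}$, then (B), applied in $L[y]$, gives
$\cf^{L[y]}(\tau)=\lambda$. So $\tau$ has uncountable cofinality in $V$, and so
does $j(\tau)$, because $j$ is continuous at $\tau$.

On the other hand, write $\lambda=\pi^\T_{i\lambda}(\xi)$, where $i<\lambda$ lies
beyond all drops in model or degree on the branch. The ultrapower maps on the
rest of the branch are continuous at the successor of the image of $\xi$. Hence
$\pi^\T_{i\lambda}$ sends the countable ordinal $\xi^{+P_i}$ cofinally into
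$\lambda^{+P_\lambda}=j(\tau)$, a contradiction. \hfill$\square$ (Claim 6)

\bigskip
As $\tau\leq j(\tau)$, it remains to see that $P_\lambda$ has height less than
$h(P)$. Let $G$ be ${\rm Col}(\omega,\lambda)$-generic over $V$. The model
$L_{h(P)}(P)[G]$ satisfies $\ZFCm$ and contains a real $a$ coding $P$ and
$\lambda$, so $\omega_1^{{\rm CK}}(a)\leq h(P)$. In $V[G]$, consider the padded
normal trees on $P$ of length $\lambda+1$, without requiring their models to be
well-founded. The codes for the ordinals of their last models form a
$\Sigma^1_1(a)$ set. By (A), branches are unique and $P$ is still iterable, so
all these codes are well-orders. By $\Sigma^1_1$ boundedness their order types
are below $\omega_1^{{\rm CK}}(a)$. The height of $P_\lambda$ is one of these
order types. \hfill$\square$ (Lemma \ref{bound})

\section{A remark.}

Lemma \ref{key} has no anti-large cardinal hypothesis. The assumption that $K(X)$
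has no strong cardinal served only to provide a singular cardinal $\delta$ which
is closed in $K(X)$ and whose successor $K(X)$ computes correctly. A strong
cardinal below $\delta$ would destroy closure, on which Claim 4 depends. So the
argument as it stands does not improve Schindler's lower bound, and it does not
settle his conjecture \cite{S03} that $\BMM$ yields an inner model with a Woodin
cardinal.

\end{document}
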